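\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}{\hfill$\bigstar$\par\bigskip}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\Lc}{L^c_{<\kappa,<\kappa}}
\newcommand{\ma}{\mathfrak A}
\newcommand{\mb}{\mathfrak B}
\newcommand{\mm}{\mathfrak M}
\newcommand{\mn}{\mathfrak N}
\newcommand{\mx}{\mathfrak X}

\title{Well Order, Cofinality and the Maximality of Chain Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
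\maketitle

\begin{abstract}
Let $\kappa=\beth_\kappa$. We prove that a class definable in $L_{<\kappa,<\kappa}$ lies outside Shelah's logic $L^1_\kappa$ if and only if it yields a projective definition of well order or of uncountable cofinality, for orders of size $<\kappa$. More generally, among logics with Skolem functions, the undefinability of these two notions characterises $L^1_\kappa$ on ordinary models and the chain logic $\Lc$ on chain models. No Skolem functions are needed if cofinality is taken for directed sets.

Neither notion can be omitted. Consequently Shelah's strong undefinability of well order is strictly stronger than the usual one, which settles a question of D\v zamonja and V\"a\"an\"anen, and their maximality theorem for chain logic is false as stated. We also find the strong limit cardinals at which our characterisations of chain logic hold for arbitrary logics. For directed sets they are exactly the $\kappa=\beth_\kappa$. For linear orders, with the L\"owenheim--Skolem property and under SCH, they are exactly the $\kappa=\beth_\kappa$ of uncountable cofinality.
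\end{abstract}

\section{Introduction}\label{intro}

Shelah's logic $L^1_\kappa$, where $\kappa=\beth_\kappa$, is one of very few extensions of first order logic with a characterisation in the manner of Lindstr\"om \cite{Li}. By Theorem 3.4 of \cite{Sh797}, it is the largest logic above $L_{<\kappa,\omega}$ with a property known as SUDWO. Roughly, this says that a sentence true in an expansion of a large $(H(\chi),\in)$ has a model which is ill-founded and which is covered by countably many of its own small sets. The first demand is the classical undefinability of well order, UDWO. The second was suggested by the proof. Since then, V\"a\"an\"anen and Veli\v ckovi\'c \cite{VV} have characterised $L^1_\kappa$ through submodel relations, and Kivim\"aki, V\"a\"an\"anen and Villaveces \cite{KVV} have obtained it as the $\Delta$-closure of a syntactically defined logic.

The work closest to ours is that of D\v zamonja and V\"a\"an\"anen \cite{DV}, who sought a characterisation by undefinability alone, using the chain models of Karp \cite{Ka}. Their Theorem 6.11 states that the chain logic $\Lc$ is maximal with respect to a form of UDWO, whenever $\kappa$ is a strong limit and a limit of singular cardinals of countable cofinality. They leave open whether UDWO and SUDWO are equivalent.

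We show that a second notion has to be excluded along with well order, namely uncountable cofinality. Adding the quantifier `cofinality $\omega$' to chain logic preserves UDWO, in exactly the form used in \cite{DV}, at every limit of strong limit cardinals (Theorem \ref{counter}). This covers every $\kappa=\beth_\kappa$ and, under GCH, the whole range considered in \cite{DV}. So the maximality theorem fails as stated. The same example separates UDWO from SUDWO, even for logics between $L^1_\kappa$ and $L_{<\kappa,<\kappa}$.

Our main result, Theorem \ref{main}, is that no third notion is needed. It applies to chain models and to ordinary models alike, and the following is a special case.

\medskip
\noindent{\bf Dichotomy.} {\em Let $\kappa=\beth_\kappa$, and let $\LL$ be a logic between $L_{<\kappa,\omega}$ and $L_{<\kappa,<\kappa}$. Then $\LL\not\le L^1_\kappa$ if and only if, for linear orders of size $<\kappa$, either well order or uncountable cofinality is projectively definable in $\LL$.}
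\medskip

The bound $L_{<\kappa,<\kappa}$ only serves to provide Skolem functions. It can be dropped if we speak of the cofinality of directed sets. For linear orders it can be replaced by the plain L\"owenheim--Skolem property, if $\LL$ extends $L^1_\kappa$, $\cf(\kappa)>\omega$ and the Singular Cardinal Hypothesis (SCH) holds. We prove in ZFC that the restrictions $\kappa=\beth_\kappa$ and $\cf(\kappa)>\omega$ are necessary in these versions (Theorems \ref{notfixed} and \ref{cofomega}). As a by-product, the comparison of the two logics in \cite[Theorem 5.7]{DV} becomes an equality (Corollary \ref{equal}).

\subsection{Organisation, background and notation}

\S\ref{chain} develops the submodel constructions for chain logic, and \S\ref{systems} gives a back-and-forth analysis which serves both logics. The main theorem is in \S\ref{max}. In \S\ref{sudwo} we show that both notions are needed, and in \S\ref{range} we determine the range of $\kappa$. We close in \S\ref{fin} with the question that remains. References to \cite{DV} follow its arXiv version.

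Throughout, $\kappa$ is an uncountable strong limit cardinal. Vocabularies have size $<\kappa$ and consist of finitary relation symbols; constants and functions are abbreviations. We let $L_{<\kappa,\omega}=\bigcup_{\theta<\kappa}L_{\theta^+,\omega}$ and $L_{<\kappa,<\kappa}=\bigcup_{\theta<\kappa}L_{\theta^+,\theta^+}$. Orders are reflexive, and the field of an order need not be the whole model. `Countable' includes finite. A partial order is {\em $\mu$-directed} if each subset of size $<\mu$ has an upper bound.

A {\em chain model} is a structure $\mm$ with sets $M_0\subseteq M_1\subseteq\cdots$, its {\em levels}, whose union is $M$. These are the weak chain models of \cite{DV}. The model is {\em proper} if $|M_n|<|M_{n+1}|$ for all $n$. A set or tuple is {\em bounded} if it lies within one level, and we use this word in no other sense. A {\em chain isomorphism} is an isomorphism which preserves boundedness in both directions. A substructure $\mx$ carries the levels $X\cap M_n$. The logic $\Lc$ has the sentences of $L_{<\kappa,<\kappa}$, with the quantifiers ranging over bounded tuples.

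\begin{definition}
An {\em ordinary logic} has sentences which define isomorphism-closed classes of structures. A {\em logic on chain models} has sentences which define classes of chain models closed under chain isomorphism. We require the following of either kind.
\begin{enumerate}
\item It contains $L_{<\kappa,\omega}$ and, in the chain case, $L_{\omega_1,\omega_1}$ with the chain semantics.
\item It is closed under negation, finite conjunction, renaming and enlarging the vocabulary.
\item It is closed under relativisation, also uniformly in a parameter. That is, if relation symbols with one extra argument $z$ describe a family of models $\mm_z$, indexed by a unary predicate, then for each sentence $\varphi$ some sentence says that all the $\mm_z$ satisfy $\varphi$.
\end{enumerate}
We write $\LL\le\LL'$ if every class definable in $\LL$ is definable in $\LL'$.
\end{definition}

\begin{definition}
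We consider the following properties of a logic. Each is required of all its sentences $\varphi$.
\begin{description}
\item[LS.] If $\varphi$ has a model, then it has one of size $<\kappa$.
\item[UDWO.] If for each $\alpha<\kappa$ there is a model of $\varphi$ in which $\le$ is a well order of type $\ge\alpha$, then there is one in which $\le$ is not a well order.
\item[UDUC] (undefinability of uncountable cofinality). If for each $\mu<\kappa$ there is a model of $\varphi$ in which $\le$ is a linear order of cofinality $\ge\mu$, then there is one in which $\le$ has a countable cofinal subset.
\item[UDUC$^+$.] The same, with `$\mu$-directed partial order' in place of `linear order of cofinality $\ge\mu$'.
\item[Skolem functions.] There is an infinite $\theta<\kappa$ such that every model $\mm$ of $\varphi$ carries a map $F:[M]^{\le\theta}\to[M]^{\le\theta}$ with this property: if $X\neq\emptyset$ and $F(s)\subseteq X$ for all $s\in[X]^{\le\theta}$, then the substructure on $X$ satisfies $\varphi$.
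\end{description}
A class $W$ of linear orders is {\em projective below $\kappa$} in $\LL$ if there is a sentence of $\LL$ in all of whose models $\le$ belongs to $W$, and every member of $W$ of size $<\kappa$ occurs in this way.
\end{definition}

The {\em chain-independent part} of a logic on chain models consists of the sentences whose truth never depends on the choice of levels. It is an ordinary logic, and it inherits each of LS, UDWO, UDUC and UDUC$^+$.

\section{Chain logic and its submodels}\label{chain}

Fix infinite cardinals $\theta\le\lambda$ and a sentence $\varphi$ of $L_{\lambda^+,\theta^+}$, read in the chain semantics. Up to Lemma \ref{small} we also allow relation symbols with up to $\theta$ arguments. Write $\mx\prec\mm$ if $\mx$ is a substructure of $\mm$ and the two agree on all subformulas of $\varphi$ at all bounded tuples from $X$.

Given $\mm$, choose a bounded witness for each existential subformula and each bounded tuple satisfying it. A nonempty set $X$ is {\em closed} if it contains the witnesses chosen for its bounded tuples. In that case $\mx\prec\mm$. If $\nu=\nu^\theta\ge\lambda$, every set of size $\le\nu$ lies in a closed set of size $\le\nu$. Nonempty intersections of closed sets are closed, and so are increasing unions of regular length $>\theta$.

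The {\em diagonal union} of $\mx_0\prec\mx_1\prec\cdots$ is the union of these structures, with the $n$-th level of $\mx_n$ as its $n$-th level. The following is the Union Lemma of \cite[\S7.3]{DV}, for one sentence.

\begin{lemma}\label{union}
If $\mx_0\prec\mx_1\prec\cdots$ satisfy $\varphi$, so does their diagonal union.
\end{lemma}

\begin{proof}
A tuple is bounded in the union iff it is bounded in $\mx_k$ for all large $k$. By induction, a subformula holds of such a tuple in the union iff it does so in these $\mx_k$. The existential step uses the first sentence, applied to the witness.
\end{proof}

Consider models with two distinguished relations $\le_1$ and $\le_2$. Call such a model {\em $\lambda$-large} if $\le_1$ is a well order of type at least $(2^\lambda)^+$ and $\le_2$ is a $\lambda^+$-directed partial order. Call it {\em $\lambda$-small} if it has size $\le\lambda$, the order $\le_1$ contains a copy of $\mathbb Q$, and $\le_2$ has a countable cofinal subset. The next lemma uses the counting argument of Morley and Lopez-Escobar (see \cite{LE}). It is a chain version of Shelah's theorem that $L^1_\kappa$ has SUDWO.

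\begin{lemma}\label{small}
If $\lambda^\theta=\lambda$ and $\varphi$ has a $\lambda$-large model, then it has a $\lambda$-small model.
\end{lemma}

\begin{proof}
We may assume that the vocabulary has size $\le\lambda$. Let $\mm$ be the given model and let $\chi=(2^\lambda)^+$. Identify the first $\chi$ points of $\le_1$ with ordinals, and list $\mathbb Q$ as $q_0,q_1,\dots$ without repetition.

We build $\mx_0\prec\mx_1\prec\cdots$ of size $\le\lambda$, with points $c_0,\dots,c_{k-1}\in X_k$. We require that for every $\gamma<\chi$ there be a level-preserving isomorphism $e_\gamma$ of $\mx_k$ onto a closed substructure of $\mm$, such that the $e_\gamma(c_i)$ lie in $[\gamma,\chi)$, are ordered like the $q_i$, and are at least $\gamma$ apart. Any closed set of size $\le\lambda$ will do for $\mx_0$.

Given $\mx_k$ and $0<\gamma<\chi$, consider $e_{\gamma+\gamma}$. It leaves room for an ordinal in the place of $q_k$ which meets the requirement for $\gamma$. Choose such an ordinal, and choose a $\le_2$-upper bound for the points of $\ran(e_{\gamma+\gamma})$ in the field of $\le_2$. Take a closed set of size $\le\lambda$ containing the range and these two points. This gives an extension of $\mx_k$ with two marked points. Such extensions, with their levels, have at most $2^\lambda$ isomorphism types over $\mx_k$. So one type $(\mx_{k+1},c_k,d_k)$ occurs for cofinally many $\gamma$, and this continues the construction.

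In the diagonal union, the $c_k$ form a copy of $\mathbb Q$ and the $d_k$ are cofinal in $\le_2$.
\end{proof}

\begin{observation}\label{three}
Suppose that for every sentence of a logic there is $\lambda<\kappa$ such that the sentence has a $\lambda$-small model if it has a $\lambda$-large one. Then the logic has LS, UDWO and UDUC$^+$. If this is known only for large models in which $\le_2$ is linear, then it has LS, UDWO and UDUC. In particular, $\Lc$ has LS, UDWO and UDUC$^+$.
\end{observation}

\begin{proof}
Relativise the given sentence to a new predicate, and identify its order, if any, with $\le_1$ or $\le_2$ as appropriate. The remaining orders can be interpreted freely outside the predicate. For $\Lc$ use Lemma \ref{small} with $\lambda=2^\theta$.
\end{proof}

\subsection{Adding a quantifier}

Let $Q$ be a class of relations of a fixed finite arity, closed under bijections of their fields. We obtain a logic $\Lc(Q)$ by allowing the formula $Q\bar x\,\psi(\bar x,\bar z)$ whenever $\psi$ has finitely many free variables. It says that $\{\bar x:\psi(\bar x,\bar z)\}\in Q$.

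Let $\varphi\in L_{\theta^+,\theta^+}(Q)$. For each subformula $Q\bar x\,\psi$ take new symbols $R_\psi(\bar x,\bar z)$ and $T_\psi(\bar z)$. Let a prime denote the replacement of the outermost subformulas $Q\bar x\,\psi$ by $T_\psi(\bar z)$, and put
\[
\varphi^\circ=\varphi'\wedge\bigwedge_\psi\forall\bar x\bar z\,(R_\psi\leftrightarrow\psi').
\]
This is a sentence of $L_{\theta^+,\theta^+}$. We call the relation $R_\psi(\cdot,\bar a)$, indexed by $\psi$ and $\bar a$, an {\em instance}. It is {\em over $X$} if $\bar a$ lies in $X$, and it is {\em marked} if $T_\psi(\bar a)$ holds. A model of $\varphi^\circ$ is {\em correct} for $Q$ if the marked instances are exactly those in $Q$. By induction on subformulas, the models of $\varphi$ are the reducts of the correct models of $\varphi^\circ$.

If $Q$ consists of linear orders, we may assume that $\varphi^\circ$ implies that all instances are linear orders. Indeed, let $\ell(\bar z)$ say that $\psi$ defines one, and replace $Q\bar x\,\psi$ by $\ell\wedge Q\bar x\,(\psi\wedge\ell)$. The same applies to families of linear orders.

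\section{Shelah's $L^1_\kappa$ and back-and-forth systems}\label{systems}

In this section and the next, $\kappa=\beth_\kappa$. We treat the two kinds of models together, writing $\CC$ for $L^1_\kappa$ in the ordinary case and for $\Lc$ in the chain case.

We recall Shelah's game $\mathrm{BG}^\beta_\theta(\ma,\mb)$; see \cite{Sh797} or \cite[\S4]{DV}. Player I plays a decreasing sequence of ordinals below $\beta$, together with sets of size $\le\theta$ taken alternately from $A$ and $B$. Player II gives each point played a finite delay. She must build an increasing sequence of partial isomorphisms which covers each point once its delay has run out. A class is definable in $L^1_\kappa$ iff for some $\theta<\kappa$ and $\beta<\theta^+$ she has no winning strategy on any pair consisting of a member and a non-member. This condition persists when $\theta$ and $\beta$ increase.

\begin{definition}
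Let $\ma$ and $\mb$ be disjoint models of one vocabulary, and let $E=A\cup B$.

(1) A {\em position} is a pair $(g,h)$, where $g$ is a partial isomorphism from $\ma$ to $\mb$, $h$ is a partial map from $E$ to $\omega$, and $h^{-1}(0)\subseteq\dom(g)\cup\ran(g)$. In the chain case we also require that $g$ and $g^{-1}$ take bounded sets to bounded sets, and that $h$ take finitely many values on each bounded set. A position $(g',h')$ {\em extends} $(g,h)$ if $g\subseteq g'$, $\dom(h)\subseteq\dom(h')$, and $h'\le\max(h-1,0)$ on $\dom(h)$.

(2) A {\em cover} is a directed partial order $D$ with sets $X_d\subseteq E$ which increase with $d\in D$ and have union $E$. In the chain case we also require that each bounded countable subset of $E$ lie in some $X_d$.

(3) A {\em system} over the cover, with ranks in a linear order $W$, is a family of nonempty sets $P_w$ ($w\in W$) of positions with the following property. For all $v<w$ and $d\in D$, every member of $P_w$ has an extension $(g',h')\in P_v$ with $X_d\subseteq\dom(h')$.
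\end{definition}

\begin{lemma}\label{exists}
Let $K$ be a class of $\tau$-models, closed under (chain) isomorphism and not definable in $\CC$. Let $|\alpha|+|\tau|+\aleph_0\le\theta<\kappa$. Then some $\ma\in K$ and $\mb\notin K$ admit a system with ranks in $\alpha$ over the cover $([E]^{\le\theta},\subseteq)$, in which all the maps $g,h$ have size $\le\theta$.
\end{lemma}

\begin{proof}
In the ordinary case, take a member and a non-member on which II has a winning strategy in $\mathrm{BG}^{2\cdot\alpha}_\theta$. We may assume that she maps only the points which are due. Let $P_w$ consist of the positions reached by her strategy after an even number of rounds, with last ordinal $2\cdot w$. Here $h$ records the remaining delays. To pass from $w$ to $v<w$, let I play $2\cdot v+1$ and then $2\cdot v$, with the two halves of $X_d$.

In the chain case, define $\bar a\equiv_\beta\bar b$ for bounded tuples of length $\theta\cdot k$, $k<\omega$, in the usual way. The tuples must satisfy the same atomic formulas, and for $\gamma<\beta$ each extension of one by a bounded $\theta$-tuple must be $\equiv_\gamma$ to such an extension of the other. By induction on $\beta<\kappa$, there are at most $\beth_{\beta+1}(\theta)<\kappa$ classes, and each is defined in $\Lc$ by its Hintikka formula. Hence every union of $\equiv_{2\cdot\alpha}$-classes of models is definable, and there are $\ma\in K$ and $\mb\notin K$ with $\ma\equiv_{2\cdot\alpha}\mb$.

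Let $\ell(x)$ be the least index of a level containing $x$. Put a position $(g,h)$ into $P_w$ if $g$ is the map $\bar a\mapsto\bar b$ for some $\bar a\equiv_{2\cdot w}\bar b$, $|h|\le\theta$, and $\ell-k\le h\le\ell$ on $\dom(h)$ for some $k<\omega$. The empty position qualifies. Given $X\in[E]^{\le\theta}$, let $h'$ be $\max(h-1,0)$ on $\dom(h)$ and $\ell$ on $X\setminus\dom(h)$. The set on which $h'$ vanishes is bounded and has size $\le\theta$. One move in each model brings it into the domain and range of $g$, and $2\cdot v+2\le2\cdot w$ for $v<w$.
\end{proof}

The following is a bounded form of \cite[Lemma 5.6]{DV}.

\begin{lemma}\label{below}
$L^1_\kappa$ is contained in the chain-independent part of $\Lc$.
\end{lemma}

\begin{proof}
Let $\beta,\theta$ witness that $K$ is in $L^1_\kappa$, with $\theta\ge|\tau|+\aleph_0$. Suppose that the class of chain models whose underlying structure is in $K$ is not definable in $\Lc$. Lemma \ref{exists} gives a system with ranks in $\beta+1$ between a member and a non-member. Then II wins $\mathrm{BG}^\beta_\theta$ on them: she starts in $P_\beta$, answers the ordinal $w$ by moving to $P_w$, and uses $h$ for the delays. This contradicts the choice of $\beta$ and $\theta$.
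\end{proof}

\begin{lemma}\label{iso}
If $\ma$ and $\mb$ admit a system in which $W$ is not a well order and $D$ has a countable cofinal subset, then they are (chain) isomorphic.
\end{lemma}

\begin{proof}
Take $w_0>w_1>\cdots$ in $W$ and a cofinal sequence $d_0\le d_1\le\cdots$ in $D$. Choose successively extending positions $(g_k,h_k)\in P_{w_k}$ with $X_{d_k}\subseteq\dom(h_{k+1})$. For every $x\in E$ the value $h_k(x)$ is eventually defined and equal to $0$. So $g=\bigcup_kg_k$ is an isomorphism.

In the chain case, let $E_n=A_n\cup B_n$. Then $E_n\subseteq X_{d_k}$ for some $k$, for otherwise points $x_k\in E_n\setminus X_{d_k}$ would form a bounded countable set lying in no $X_d$. Choose $m$ with $h_{k+1}\le m$ on $E_n$. Then $g_{k+1+m}$ has $A_n$ in its domain and $B_n$ in its range. Therefore $g[A_n]$ and $g^{-1}[B_n]$ are bounded.
\end{proof}

\section{Maximality of chain logic and of $L^1_\kappa$}\label{max}

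\begin{theorem}\label{main}
Let $\kappa=\beth_\kappa$. Let $\LL$ be an ordinary logic and $\CC=L^1_\kappa$, or let $\LL$ be a logic on chain models and $\CC=\Lc$.
\begin{enumerate}
\item[(1)] $\LL\le\CC$ iff $\LL$ has UDWO and UDUC$^+$.
\item[(2)] If $\LL$ has Skolem functions, then the following are equivalent:
\begin{enumerate}
\item[(a)] $\LL\le\CC$;
\item[(b)] $\LL$ has UDWO and UDUC;
\item[(c)] neither the class of well orders nor the class of linear orders of uncountable cofinality is projective below $\kappa$ in $\LL$.
\end{enumerate}
\item[(3)] Assume SCH and $\cf(\kappa)>\omega$. If $\CC\le\LL$, then $\LL\le\CC$ iff $\LL$ has LS, UDWO and UDUC.
\end{enumerate}
\end{theorem}

Sentences of $L_{<\kappa,<\kappa}$ have Skolem functions, so (2) gives the dichotomy stated in the introduction.

As in the arguments of Lindstr\"om \cite{Li}, Barwise \cite{Ba} and Shelah \cite{Sh797}, we describe a back-and-forth system by a sentence. It is essential that the sentence does not mention the size of the moves. This lets us obtain the two hypotheses of Lemma \ref{iso} one at a time.

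For $K$ definable in $\LL$, let $\sigma$ say that two named parts of the model are $\ma\in K$ and $\mb\notin K$, and that further predicates describe a cover and a system for them. Positions are represented by elements $p$. There are predicates for the orders $D$ and $W$, for $x\in X_d$, $p\in P_w$ and $g_p(x)=y$, and for each of the relations $h_p(x)=n$.

Apart from membership in $K$, the conditions of the ordinary case belong to $L_{<\kappa,\omega}$. The extra conditions of the chain case belong to $L_{\omega_1,\omega_1}$ with the chain semantics, since each can be tested on bounded $\omega$-sequences. For example, if $g$ takes a bounded set to an unbounded one, then it does the same to a countable subset. So $\sigma$ is a sentence of $\LL$. For $\alpha<\kappa$, let $\sigma_\alpha$ say in addition that $W$ has order type $\alpha$. Every system gives a model of $\sigma$; in the chain case we put the auxiliary elements on level $0$.

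\begin{lemma}\label{height}
If the class of well orders is not projective below $\kappa$ in $\LL$, then for some $\alpha<\kappa$ there is no model of $\sigma_\alpha$ in which $D$ has a countable cofinal subset.
\end{lemma}

\begin{proof}
Add to $\sigma$ the statement that constants $d_k$, $k<\omega$, are cofinal in $D$. By Lemma \ref{iso}, $W$ is a well order in every model of the resulting sentence. By the hypothesis, some $\alpha<\kappa$ does not occur as its order type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
By Observation \ref{three} and Lemma \ref{below}, every $\LL\le\CC$ has LS, UDWO and UDUC$^+$. Clearly (b) implies (c), and UDWO implies the hypothesis of Lemma \ref{height}. For the remaining implications, suppose that $K$ is definable in $\LL$ but not in $\CC$, and that the class of well orders is not projective below $\kappa$. Fix $\alpha$ as in Lemma \ref{height}.

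(1) By Lemma \ref{exists}, for every $\theta<\kappa$ the sentence $\sigma_\alpha$ has a model in which $D$ is $\theta^+$-directed. So UDUC$^+$ fails.

(2) Let $\theta_0$ bound the cardinals given by the Skolem functions for $K$ and for its complement. We claim that for every regular $\mu$ with $\theta_0<\mu<\kappa$ there is a model of $\sigma_\alpha$ in which $D$ is the ordinal $\mu$.

Apply Lemma \ref{exists} with $\theta=2^{\mu+|\alpha|+|\tau|}$. By recursion on $i<\mu$, choose sets $X_i\subseteq E$ and nonempty $P^i_w\subseteq P_w$ for $w<\alpha$, all of size $\le\theta$ and increasing in $i$, such that:
\begin{itemize}
\item $X_i$ contains every point mentioned by a position in $\bigcup_wP^i_w$;
\item $X_i\cap A$ and $X_i\cap B$ are nonempty and closed under the Skolem functions of $\ma$ and $\mb$;
\item for $v<w$, every member of $P^i_w$ has an extension $(g',h')\in P^{i+1}_v$ with $X_i\subseteq\dom(h')$.
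\end{itemize}
The second clause can be met since $\theta^{\theta_0}=\theta$, and the third since $X_i$ belongs to the original cover.

Let $X=\bigcup_{i<\mu}X_i$. Every subset of $X$ of size $\le\theta_0$ lies in some $X_i$. Hence the substructure of $\ma$ on $X\cap A$ is in $K$, the substructure of $\mb$ on $X\cap B$ is not, and $(X_i)_{i<\mu}$ is a cover for this pair. The sets $\bigcup_iP^i_w$ form a system over it. This proves the claim.

Now take a sentence saying that $\le$ is a linear order and that one of the following holds:
\begin{itemize}
\item for some uncountable regular $\mu\le\theta_0$, the constants $c_i$, $i<\mu$, are strictly increasing and cofinal in $\le$;
\item $\sigma_\alpha$ holds, $D$ is linear, and $f$ is a strictly increasing cofinal map from $D$ into $\le$.
\end{itemize}
By the choice of $\alpha$, the order $\le$ has uncountable cofinality in every model. By the claim, every such order of size $<\kappa$ occurs. So (c) fails.
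\end{proof}

\begin{corollary}\label{equal}
For $\kappa=\beth_\kappa$, the logic $L^1_\kappa$ is exactly the chain-independent part of $\Lc$.
\end{corollary}

\begin{proof}
That part is an ordinary logic with UDWO and UDUC$^+$. Apply (1) and Lemma \ref{below}.
\end{proof}

Without Skolem functions we cannot pass to submodels. Instead we use a scale to make one linear order control uncountably many directed sets. We need from SCH only that $2^\lambda=\lambda^+$ for singular strong limit cardinals $\lambda\le\kappa$ of uncountable cofinality.

\medskip
\begin{proof}[Proof of Theorem \ref{main}(3)]
By (1), it suffices to derive UDUC$^+$ from LS and UDUC.

For $\theta<\kappa$ and first order formulas $U_i(x)$, $R_i(x,y)$, $i<\theta$, consider the statement
\begin{quote}
$(*)$ whenever $u\subseteq\theta$ and $U_i(x_i)$ holds for all $i\in u$, there is a countable set $C$ such that for every $i\in u$ some $y\in C$ satisfies $R_i(x_i,y)$.
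\end{quote}
In a chain model every tuple splits into countably many bounded ones. So, whatever the levels are, $(*)$ is expressed by
\[
\bigwedge_{u\subseteq\theta}\forall(x_i)_{i\in u}\Big[\bigwedge_{i\in u}U_i(x_i)\to\bigvee_{h:u\to\omega}\ \bigwedge_{n<\omega}\exists y\bigwedge_{h(i)=n}R_i(x_i,y)\Big].
\]
By Corollary \ref{equal}, it is expressible in $\CC$ in both cases, and hence in $\LL$.

Suppose that $\varphi$ is a counterexample to UDUC$^+$. We may assume that it implies that $\le$ is a partial order. Say that a set {\em dominates} another if each point of the second lies below a point of the first. For infinite $\theta<\kappa$, the statement that each subset of the order of size $\le\theta$ is dominated by a countable set is a case of $(*)$. It is consistent with $\varphi$, so by LS it holds in some $\mm_\theta\models\varphi$ of size $<\kappa$.

If $\kappa$ is singular, put $\rho=\cf(\kappa)$ and $\lambda=\kappa$. If $\kappa$ is regular, put $\rho=\omega_1$ and let $\lambda<\kappa$ be a strong limit of cofinality $\omega_1$ closed under $\theta\mapsto|M_\theta|$. In this case $\lambda$ can be taken arbitrarily large below $\kappa$. Let $(\theta_i)_{i<\rho}$ increase to $\lambda$, and let $D_i$ be the order of $\mm_{\theta_i}$.

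Since $2^\lambda=\lambda^+$, we can list $\prod_iD_i$ as $(t_\xi)_{\xi<\lambda^+}$. Define countable sets $F_i(\xi)\subseteq D_i$ by recursion on $\xi$. Write $\xi$ as an increasing union of sets $u_i$ with $|u_i|\le\theta_i$, and let $F_i(\xi)$ contain $t_\xi(i)$ and dominate $\bigcup_{\zeta\in u_i}F_i(\zeta)$. With $L=\lambda^+$ we have:
\begin{enumerate}
\item[(i)] $L$ is a linear order, each $D_i$ ($i<\rho$) is the order of a model of $\varphi$, and the $F_i(\xi)$ ($\xi\in L$) are countable subsets of $D_i$;
\item[(ii)] if $\zeta\le\xi$ in $L$, then $F_i(\xi)$ dominates $F_i(\zeta)$ for all large $i<\rho$;
\item[(iii)] $(*)$ holds for the formulas $x\in D_i$ and $x\in F_i(y)$, $i<\rho$.
\end{enumerate}
Name the indices $i$ by constants, and enumerate $F_i(\xi)$ by $\omega$ functions of $\xi$. Then (i)--(iii) form a sentence $\psi$ of $\LL$ which does not depend on $\lambda$. By UDUC, $\psi$ has a model in which $L$ has a cofinal subset $\{\xi_n:n<\omega\}$.

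In this model no $D_i$ has a countable cofinal subset, by the choice of $\varphi$. So there is $x_i\in D_i$ which lies below no point of $\bigcup_nF_i(\xi_n)$. By (iii), and since $\rho$ is regular and uncountable, there is $\zeta\in L$ with $x_i\in F_i(\zeta)$ for cofinally many $i$. Taking $\xi_n\ge\zeta$ contradicts (ii).
\end{proof}

\section{Comparison between UDWO and SUDWO}\label{sudwo}

The hypothesis of the maximality theorem in \cite{DV} is the following property, from Definition 6.2 there.

\medskip
\noindent{\bf UDWO$_{<\kappa}$.} For each sentence $\varphi$ there is $\lambda<\kappa$ such that, if $\varphi$ has chain models in which $\le$ is well ordered in types cofinal in or exceeding $\lambda^+$, then it has a proper chain model of size $\le\lambda$ in which $\le$ is not a well order.
\medskip

It implies UDWO. It also implies LS, as one sees by adding a well order on the side. We shall use the following theorem of Makkai \cite[Theorem 4.1]{Ma} and Cunningham \cite[Theorem 3.4.2]{Cu}; see \cite[Theorem 6.1]{DV}.

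\begin{theorem}[Makkai, Cunningham]\label{makkai}
Let $\lambda$ be an uncountable strong limit of cofinality $\omega$, and let $\varphi\in L_{\lambda^+,\lambda}$. Suppose that for every $\beta<\lambda^+$ there is a chain model of $\varphi$ in which $\le$ is a well order of type $\ge\beta$. Then $\varphi$ has a chain model, with all levels of size $<\lambda$, in which $\le$ contains a copy of $\mathbb Q$.
\end{theorem}

Let $Q_0$ be the class of linear orders with a countable cofinal subset. Let $Q_1$ consist of these and of the linear orders of cofinality $>2^\kappa$. Cofinality quantifiers, and their treatment by chains of models, are due to Shelah \cite{Sh43}. The idea of setting two of them against each other is from Shelah and V\"a\"an\"anen \cite{SV}.

\begin{theorem}\label{counter}
Let $\kappa$ be a limit of strong limit cardinals. Then $\Lc(Q_0)$ and $\Lc(Q_1)$ both satisfy UDWO$_{<\kappa}$. The class $Q_0$ is not definable in $\Lc$, even on proper chain models, and no logic with LS contains both quantifiers. Thus $\Lc$ is not maximal with UDWO$_{<\kappa}$, and there is no largest logic with this property.
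\end{theorem}

\begin{proof}
Let $\varphi\in L_{\theta^+,\theta^+}(Q_0)$. Put $\lambda_n=\beth_{n+1}(\theta)$ and $\lambda=\sup_n\lambda_n<\kappa$. Suppose that for each $\beta$ with $\lambda\le\beta<\lambda^+$ there is a correct model $\mm$ of $\varphi^\circ$ in which $\le$ is a well order of type $\ge\beta$. We first replace $\mm$ by a model of size $\lambda$.

Choose closed sets $X_{i,n}$ of size $\le\lambda_n$, for $i<\theta^+$ and $n<\omega$, increasing in both indices. Writing $X_i=\bigcup_nX_{i,n}$, we require that $X_0$ contain the first $\beta$ points of $\le$, and that for each instance $L$ over $X_i$:
\begin{itemize}
\item if $\cf(L)\le\lambda$, then $X_{i+1}$ contains a cofinal subset of $L$;
\item if $\cf(L)>\lambda$, then $X_{i+1}$ contains a strict upper bound of $L\cap X_i$.
\end{itemize}
Each step asks for at most $\lambda$ points, and these can be distributed over the indices $n$. The sets $Y_n=\bigcup_iX_{i,n}$ are closed and have size $\le\lambda_n$. In their diagonal union, an instance either keeps its cofinality, or had cofinality $>\lambda$ and now has cofinality $\theta^+$. So this union is a correct model of $\varphi^\circ$ of size $\lambda$, and its order $\le$ still has type $\ge\beta$.

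In a chain model of size $\lambda$, every linear order has cofinality $<\lambda$. If the cofinality is uncountable, some level is cofinal. Hence an order is outside $Q_0$ iff, for some uncountable regular $\rho<\lambda$, it has a bounded, strictly increasing, cofinal sequence of length $\rho$. It follows that on models of size $\lambda$ correctness is expressed by a sentence of $L_{\lambda^+,\lambda}$.

Apply Theorem \ref{makkai} to the conjunction of this sentence, $\varphi^\circ$, and the statement that there are at least $\lambda_n$ points for each $n$. The resulting model has size exactly $\lambda$, so it is correct. Its order is not a well order, and it becomes proper on passing to a subsequence of the levels. This proves UDWO$_{<\kappa}$ for $Q_0$.

For $Q_1$, start with a model correct for $Q_1$. Take closed sets $Y_0\subseteq Y_1\subseteq\cdots$ of size $\le2^\kappa$, with the first $\beta$ points of $\le$ in $Y_0$. For each instance $L$ over $Y_n$, put into $Y_{n+1}$ a cofinal subset of $L$ if $\cf(L)\le2^\kappa$, and a strict upper bound of $L\cap Y_n$ otherwise. The diagonal union is a model of $\varphi^\circ$ which is correct for $Q_0$. Continue as above. On the final model, which has size $\lambda$, the two quantifiers agree.

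Next suppose that $\varphi\in L_{\theta^+,\theta^+}$ holds in a proper chain model of order type $\lambda^{+\omega}+\lambda^+$. Take an increasing sequence of closed sets $Y_n$ of size $\lambda_n$, with a strict upper bound of $Y_n$ in $Y_{n+1}$. After thinning its levels, the diagonal union is a proper model of $\varphi$ of cofinality $\omega$. So $\varphi$ does not define the complement of $Q_0$. Finally, `$\le$ is in $Q_1$ but not in $Q_0$' has models, and all of them have size $>2^\kappa$.
\end{proof}

The proof of \cite[Theorem 6.11]{DV} concludes that every sentence of an extension with UDWO$_{<\kappa}$ is definable in $\Lc$. It is this conclusion which Theorem \ref{counter} refutes; we do not consider arbitrary Chu transforms. The gap is in the appeal to \cite[Theorem 6.5]{DV}. That theorem needs the bound $\lambda^+$ on order types for an auxiliary sentence which itself depends on $\lambda$, whereas UDWO$_{<\kappa}$ supplies $\lambda$ only after the sentence is given.

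\begin{corollary}\label{both}
Let $\kappa=\beth_\kappa$. Strictly between $L^1_\kappa$ and $L_{<\kappa,<\kappa}$ there is a logic with LS and UDWO, and there is a logic with LS and UDUC$^+$. In particular UDWO does not imply SUDWO, and neither class can be omitted from Theorem \ref{main}(2)(c).
\end{corollary}

\begin{proof}
Let WO be the class of well orders. The logic $\Lc(\mathrm{WO})$ has LS and UDUC$^+$. To see this, take a correct model of $\varphi^\circ$ and form a diagonal union of closed sets $Y_n$ of size $\le2^\theta$. Put into $Y_{n+1}$ a descending sequence for each ill-founded instance over $Y_n$. If $\le$ is $(2^\theta)^+$-directed, add an upper bound for the points of $Y_n$ in its field. The union is correct, has size $\le2^\theta$, and has these upper bounds as a cofinal set.

Now take the chain-independent parts of $\Lc(Q_0)$ and $\Lc(\mathrm{WO})$. They contain $L^1_\kappa$ by Lemma \ref{below}. They are contained in $L_{<\kappa,<\kappa}$, since we may take all levels equal and both quantifiers are definable in $L_{\omega_1,\omega_1}$. The first has UDWO but not UDUC, and the second has UDUC$^+$ but not UDWO, so all the inclusions are strict. The first fails SUDWO by Shelah's maximality theorem.
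\end{proof}

\section{The range of the maximality theorems}\label{range}

The two examples of this section, with Theorem \ref{main}, give the following.

\begin{corollary}\label{exact}
Let $\kappa$ be an uncountable strong limit.

(1) $\Lc$ is maximal with UDWO and UDUC$^+$ iff $\kappa=\beth_\kappa$.

(2) Under SCH, $\Lc$ is maximal with LS, UDWO and UDUC iff $\kappa=\beth_\kappa$ and $\cf(\kappa)>\omega$.
\end{corollary}

\subsection{Strong limits which are not fixed points}

Here we build a quantifier by approximations. It plays the part of the new propositional connectives for $L_{\omega_1,\omega}$ studied by Harrington \cite{Ha}.

\begin{theorem}\label{notfixed}
If $\kappa\neq\beth_\kappa$, then some proper extension of $\Lc$ has LS, UDWO and UDUC$^+$.
\end{theorem}

\begin{proof}
We have $\kappa=|V_\gamma|$ for a limit ordinal $\gamma<\kappa$. Let $\mathcal T$ be the set of infinite transitive members of $V_\gamma$. A binary relation {\em codes} $x\in\mathcal T$ if it is isomorphic to membership on $x$. By the usual recursion on rank, formulas of $L_{|\gamma|^+,\omega}$ express that a relation codes a member of $\mathcal T$, and that two relations code the same member. That a relation codes a given $x$ is expressible in $L_{|x|^+,\omega}$.

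We build a partial function $s:\mathcal T\to2$ by increasing approximations. The quantifier $Q$ will consist of the relations coding some $x$ with $s(x)=1$. There is one stage for each $\xi<\gamma$ with $|V_\xi|\ge|\gamma|$. At this stage let $\theta=|V_\xi|$ and $\lambda=2^\theta$. Throughout the stage, $\dom(s)$ consists of at most $\lambda$ sets, each of size $\le\lambda$. We carry out the following tasks one after another. Up to renaming there are $\lambda$ of them.

First, let $\varphi$ be a sentence of $L_{\theta^+,\theta^+}$ in one binary symbol. Choose $x\in\mathcal T\setminus\dom(s)$ of the form $V_{\xi+1}\cup\{y\}$ with $y\subseteq V_{\xi+1}$; there are $2^\lambda$ sets of this form. Put $s(x)=1$ if $(x,\in)$, with all levels equal, fails $\varphi$, and $s(x)=0$ otherwise. These tasks ensure that $Q$ is not definable in $\Lc$.

Second, let $\varphi\in L_{\theta^+,\theta^+}(Q)$. For the current $s$, let $\varphi^s\in L_{\lambda^+,\theta^+}$ be the conjunction of $\varphi^\circ$ and the following statements: marked instances code members of $\mathcal T$; instances coding the same set are both marked or both unmarked; an instance coding $x\in\dom(s)$ is marked iff $s(x)=1$. If $\varphi^s$ has a $\lambda$-small model, choose one, and extend $s$ to the sets coded by its instances according to the marks. This model will be correct for the final $Q$.

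Suppose that, for the final $Q$, the sentence $\varphi$ has a $\lambda$-large model. Its correct expansion satisfies the sentence $\varphi^s$ considered in the task for $\varphi$. By Lemma \ref{small}, a $\lambda$-small model was chosen in that task. Now apply Observation \ref{three}.
\end{proof}

\subsection{Fixed points of countable cofinality}

For the last example we must prescribe what happens to cofinalities in infinitely many intervals at once. For finitely many intervals this is done by nested submodels (compare Baumgartner \cite{Bau}). For infinitely many, finding such a submodel is a problem of mutual stationarity \cite{FM}. We avoid that problem by nesting the submodels along a descending sequence in an ill-founded model.

\begin{theorem}\label{cofomega}
If $\kappa=\beth_\kappa$ and $\cf(\kappa)=\omega$, then each of $\Lc$ and $L^1_\kappa$ has a proper extension with LS, UDWO and UDUC.
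\end{theorem}

\begin{proof}
Fix a continuous increasing sequence $(\nu_j)_{j\le\omega^2}$ of uncountable strong limits of cofinality $\omega$, with $\nu_{\omega^2}=\kappa$. Let $I_j$ be the set of regular cardinals between $\nu_j$ and $\nu_{j+1}$, and let $I_{\omega^2}$ consist of those above $\kappa$. A linear order has {\em colour} $k$ if its cofinality is in $I_{\omega\cdot n+k}$ for some $n<\omega$. All other linear orders have colour $0$. Let $Q$ be the class of ternary relations $R$ whose sections $R(u,\cdot,\cdot)$ are linear orders taking infinitely many colours.

No sentence of $L_{\theta^+,\theta^+}$, $\theta<\kappa$, defines $Q$ on chain models. Indeed, take a family of $\omega$ orders with cofinalities in $I_{\omega\cdot n+k}$, $k<\omega$, where $\nu_{\omega\cdot n}>\theta$. Form a diagonal union of closed sets of size $2^\theta$, each containing strict upper bounds for its predecessor in all these orders. In the union they all have colour $0$.

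We show that $\Lc(Q)$ satisfies the linear form of the hypothesis of Observation \ref{three}. Its chain-independent part then serves for $L^1_\kappa$.

\smallskip
{\em Step 1: the required cofinalities.} Let $\varphi\in L_{\theta^+,\theta^+}(Q)$. By the {\em orders} of a model of $\varphi^\circ$ we mean $\le_2$ and the sections of the instances. A section is {\em over $X$} if its finitely many parameters lie in $X$, and $\le_2$ is over every set. Add to $\varphi^\circ$ predicates which assign a {\em nominal} colour to each order, and the statement that an instance is marked iff its sections have infinitely many nominal colours. A model is then correct as soon as all disagreements between nominal and actual colours involve only a fixed finite set of colours.

Choose $n$ with $\nu_{\omega\cdot n}>\theta$. Put $j_0=\omega\cdot(n+1)$, $\lambda=2^{\nu_{j_0}}$ and $\chi=(2^\lambda)^+$, so that $\chi<\nu_{j_0+1}$. Let $J=\{j:j_0<j\le\omega^2\}$. Let $\mm$ be a correct $\lambda$-large model of $\varphi^\circ$ in which $\le_2$ is linear and the nominal colours are the actual ones. Identify $\chi$ with an initial segment of $\le_1$.

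For $j\in J$ we choose a regular cardinal $\rho_j>\theta$. If $\cf(\le_2)\in I_j$, let $\rho_j=\lambda^+$. Otherwise take $\rho_j\in I_{\omega\cdot n+k}$, where $k$ is the colour belonging to $I_j$; then $\rho_j<\lambda$.

\smallskip
{\em Step 2: a family of closed sets.} Choose cardinals $\mu_r=\mu_r^\theta\ge\chi$, $r<\omega$, which are cofinal below every $\nu_j$ with $j\in J$, and with $\mu_0<\nu_{j_0+1}$. Put
\[
\mu(j,m)=\max\{\mu_r:r\le m,\ \mu_r<\nu_j\}.
\]
This is nondecreasing in both arguments, and $\sup_m\mu(j,m)=\nu_j$. For each order $L$ of $\mm$ fix a cofinal subset $c(L)$ of order type $\cf(L)$.

By recursion on $\beta<\chi$ we define, for each $j\in J$, closed sets $Z^\beta_{j,m}\supseteq\chi$ of size $\le\mu(j,m)$. They increase with $m<\omega$, and $Z^\beta_j$ denotes their union. For each order $L$ over $Z^\beta_j$ with $\cf(L)\in I_j$ we also define a set $w^\beta_j(L)\subseteq c(L)$ of order type $\rho_j$. For all orders $L$ over $Z^\beta_{j,m}$ we require:
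\begin{enumerate}
\item[(a)] if $\cf(L)\le\mu(j,m)$, then $c(L)\subseteq Z^\beta_{j,m}$;
\item[(b)] if $\beta'<\beta$ and $w^{\beta'}_{j'}(L)$ is defined, then it is contained in $Z^\beta_{j,m}$;
\item[(c)] if $\cf(L)\in I_j$, then $w^\beta_j(L)$ is contained in $Z^\beta_{j,m}$ and is cofinal in $L\cap Z^\beta_j$.
\end{enumerate}
Given $\beta$ and $j$, build closed sets $X_{i,m}\supseteq\chi$ of size $\le\mu(j,m)$, for $i<\rho_j$, increasing in both indices and satisfying the closure conditions (a) and (b). Let $X_i=\bigcup_mX_{i,m}$, so $|X_i|\le\nu_j$. If $L$ is over $X_{i,m}$ and $\cf(L)\in I_j$, put into $X_{i+1,m}$ the least point $b_i(L)$ of $c(L)$ strictly above $L\cap X_i$. Let $Z^\beta_{j,m}=\bigcup_iX_{i,m}$. To define $w^\beta_j(L)$, take the least $m$ such that $L$ is over $Z^\beta_{j,m}$, and collect the points $b_i(L)$ for those $i$ for which $L$ is over $X_{i,m}$. Then (a)--(c) hold.

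\smallskip
{\em Step 3: an ill-founded model.} Expand $\mm$ by the following.
\begin{itemize}
\item The graphs of the witness functions used to define closed sets. These have at most $\theta$ arguments.
\item Predicates for $\chi$ and for the sets $c(L)$, $Z^\beta_{j,m}$ and $w^\beta_j(L)$, with $\beta$ and the parameters of $L$ as arguments.
\item Predicates recording the place of $\cf(L)$ relative to the cardinals $\le\lambda$, the $\mu_r$ and the $\nu_j$. There are at most $\lambda$ possible places. We call this information the nominal cofinality.
\item On new elements, the $\lambda^+$-directed set $([M]^{\le\lambda},\subseteq)$, with the membership relation.
\end{itemize}
Let $\varphi^*\in L_{\lambda^+,\theta^+}$ say the following. The $M$-part satisfies $\varphi^\circ$, and the witness functions provide bounded witnesses. Every order has one nominal cofinality, which agrees with its nominal colour. The $Z^\beta_{j,m}$ are closed, contain $\chi$ and increase with $m$. Each $c(L)$ is cofinal in $L$ and contains the sets $w^\beta_j(L)$, and (a)--(c) hold for nominal cofinalities. The new directed set is ordered by inclusion and covers $M$. Finally, if the intended order type of $c(L)$ or $w^\beta_j(L)$ is $\le\lambda$, then the set has that type. Otherwise, its intersection with each member of the directed set has an upper bound in it.

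Apply Lemma \ref{small} to $\varphi^*$, using $\chi$ and the new directed set as the two distinguished orders. We obtain a model $\mn^*$ of size $\le\lambda$ in which the interpretation of $\chi$ contains a copy of $\mathbb Q$. In $\mn^*$, the sets $c(L)$ and $w^\beta_j(L)$ of intended type $\le\lambda$ have that type, and the others have countable cofinal subsets.

\smallskip
{\em Step 4: the intersection.} From now on all sets are interpreted in $\mn^*$. As $J$ is countable, we can choose points $\beta_j$ of $\chi$, for $j\in J$, which strictly decrease as $j$ increases. The sets
\[
N_m=\bigcap_{j\in J}Z^{\beta_j}_{j,m}
\]
are closed, contain $\chi$ and increase with $m$. Their diagonal union $\mn$ satisfies $\varphi^\circ$, and its order $\le_1$ contains a copy of $\mathbb Q$. Let $L$ be an order over $N$.

Suppose that its nominal cofinality is below $\nu_{j_0+1}$. Then $c(L)\subseteq N_m$ for large $m$, by (a). So $L\cap N$ has the nominal cofinality if this is $\le\lambda$. Otherwise it has countable cofinality, and both its nominal and its actual colour are $0$.

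Suppose that its nominal cofinality is in $I_j$ with $j\in J$, and let $w=w^{\beta_j}_j(L)$. Take $m$ such that $L$ is over $N_m$ and, if $j<\omega^2$, its nominal cofinality is at most $\mu(j+1,m)$. Then $w\subseteq Z^{\beta_i}_{i,m}$ for every $i\in J$. For $i>j$ this follows from (a), for $i<j$ from (b) since $\beta_j<\beta_i$, and for $i=j$ from (c). Hence $w\subseteq N\subseteq Z^{\beta_j}_j$, and $w$ is cofinal in $L\cap N$. So $L\cap N$ has cofinality $\rho_j$ if $\rho_j<\lambda$, and countable cofinality if $\rho_j=\lambda^+$.

It follows that $\le_2$ has a countable cofinal subset in $\mn$. Moreover, the only possible change of colour is from the nominal colour of $\le_2$ to $0$. So $\mn$ is a correct $\lambda$-small model of $\varphi^\circ$.
\end{proof}

\section{Concluding remarks}\label{fin}

The covering clause in SUDWO cannot be dropped, but for logics with Skolem functions it can be replaced by a condition as simple as UDWO itself. A sublogic of $L_{<\kappa,<\kappa}$ can leave Shelah's logic only by defining well order or uncountable cofinality, and both of these are already expressible in $L_{\omega_1,\omega_1}$. The same two conditions determine chain logic, so the change from ordinary models to chain models does not alter the characterisation.

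Only Theorem \ref{main}(3), and the half of Corollary \ref{exact}(2) which rests on it, use a hypothesis beyond ZFC. We have not been able to remove it.

\begin{question}
Let $\kappa=\beth_\kappa$ have uncountable cofinality. Does ZFC prove that $L^1_\kappa$ is maximal with LS, UDWO and UDUC?
\end{question}

\end{document}
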